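\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Lg}{L^2_\diamond(\Gamma)}

\begin{document}

\title{On the Calder\'on problem for the bidomain model of cardiac electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness in the inverse boundary value problem for the bidomain model of the heart, coupled with the torso and with a FitzHugh--Nagumo ionic current. The data are the voltages produced on an arbitrarily small patch of the body surface, during an arbitrarily short time, by arbitrarily weak currents applied on the same patch. On the excitable tissue they determine the intracellular and extracellular conductivity tensors, the membrane capacitance and the ionic current, up to one change of variables that fixes the heart surface. The coefficients are piecewise smooth, with unknown interfaces and an unknown inexcitable region of any size. The two tensors are only required not to be proportional. For fibre conductivities with known anisotropy ratios the change of variables is the identity, so the ischemic region and the fibre directions are determined uniquely. The proof uses the cubic term of the ionic current to generate stimuli and recordings inside the heart from those on the surface.
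\end{abstract}

\section{Introduction}

Ischemia changes both the conductivity and the excitability of cardiac tissue, and one would like to read these changes from electrical measurements. The reference description of the tissue is the \emph{bidomain model} \cite{CPS}. It contains two anisotropic conductivity tensors, one for the cells and one for the space between them, and a nonlinear ionic current. These quantities are poorly known even in healthy tissue \cite{JJ}, and they are in practice estimated by fitting simulations to data \cite{YV}. It is therefore natural to ask whether measurements made outside the heart determine them at all.

Beretta, Cerutti, Manzoni and Pierotti \cite{BCMP} posed the detection of ischemia in the monodomain and bidomain models as a problem for analysis. They obtained an asymptotic formula for small inclusions in a stationary monodomain equation, later extended to the evolution problem in \cite{BCR}. For the monodomain model with known background coefficients, perfectly insulating regions are determined by one measurement \cite{BCP,ABFPV}. For the stationary equation, \cite{BFPS} recovers a piecewise constant anisotropic conductivity when the inclusion and the ionic coefficient are known, and lists the simultaneous recovery of conductivity and ionic coefficient as open. The results obtained by Carleman estimates in \cite{ABH,LMZ} use observations inside the tissue. We know of no uniqueness theorem for the coefficients of the bidomain model from exterior data.

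The problem is related to the anisotropic Calder\'on problem for a single tensor. That problem was solved for analytic conductivities in \cite{LU} and in the plane in \cite{ALP}; a solution for smooth conductivities has recently been announced \cite{OAI}. In our setting these results concern the instantaneous response of the body, which depends only on the sum of the two tensors. They neither separate the tensors nor give information on the membrane, and we do not use them.

In this paper we show that surface data determine all the coefficients of the model on the excitable tissue, up to the natural change of variables (Theorem \ref{main}). The position of the heart and the conductivity of the torso are known. Nothing inside the heart is assumed known, small or analytic. For the usual fibre conductivities with known anisotropy ratios, no change of variables remains (Corollary \ref{fibres}).

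The proof starts from the fact that, when the two tensors are not proportional, an exterior current acts as a source throughout the heart. This is the \emph{virtual electrode} effect \cite{SRW}. Under fast oscillation the cubic ionic term produces the products of these sources. Generating new controls in this way is the saturation method of control theory \cite{JK,AS}; it is combined with the Stone--Weierstrass theorem in \cite{BDP}. Here we apply it to two hearts at once, to outputs as well as to inputs, and in the presence of boundary layers. The resulting algebra of sources identifies the points of the two hearts, in the spirit of the Poisson embedding \cite{LLS}; see also \cite{LS}. The use of a nonlinearity as a tool in geometric inverse problems goes back to \cite{KLU}.

Section 2 describes the model and Section 3 states the main theorem. Section 4 collects the properties of the direct problem, and Section 5 contains the proof. In Section 6 we locate the ischemic region and the fibres. A boundary layer estimate is proved in the Appendix.

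\section{The model: a nonlinear heart--torso system}

Let $\om\subset\R^N$, $N=2,3$, be the body and $H\subset\subset\om$ the heart. The transmembrane potential $v$, the recovery variable $r$ and the extracellular and torso potential $u$ satisfy, for $0<t<T$,
\begin{equation}\label{model}
\left\{\begin{array}{ll}
c\,\partial_tv-\dv(\sigma_i\nabla(v+u))+f(x,v)+r=0&\text{in }H,\\
\dv(\sigma_i\nabla(v+u)+\sigma_e\nabla u)=0,\qquad \partial_tr=\beta v-\gamma r&\text{in }H,\\
\dv(\sigma_0\nabla u)=0&\text{in }\om\setminus\overline H,\\
\sigma_i\nabla(v+u)\cdot\nu=0,\qquad\sigma_e\nabla u\cdot\nu=\sigma_0\nabla u\cdot\nu&\text{on }\partial H,\\
\sigma_0\nabla u\cdot\nu=g&\text{on }\partial\om.
\end{array}\right.
\end{equation}
The potential $u$ is continuous across $\partial H$, and $v=r=0$ at $t=0$. The equations are understood in the weak sense. Here $c$ is the membrane capacitance per unit volume, $\sigma_i,\sigma_e,\sigma_0$ are the intracellular, extracellular and torso conductivities, and $g$ is the applied current. The ionic current is $f+r$, where
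\[
f(x,v)=a_3(x)v^3+a_2(x)v^2+a_1(x)v .
\]
For $\beta=0$ this is the cubic current of \cite{BCMP}, with the resting potential set to zero. For $\beta>0$ it is the FitzHugh--Nagumo current.

We allow two kinds of damage. The coefficients may vary, gradually or abruptly, in tissue that remains excitable. There may also be a region $\omega$ in which the ionic current is switched off, as in \cite{BCMP}.

\section{Statement of the problem and main result}

The sets $\om$ and $H$ are known bounded smooth domains, and $\om\setminus\overline H$ is connected. The known tensor $\sigma_0$ is smooth, symmetric and positive definite on $\overline\om\setminus H$. We call $(c,\sigma_i,\sigma_e,a_1,a_2,a_3,\beta,\gamma)$ an \emph{admissible heart} if the following conditions hold.
\begin{itemize}
\item[(H1)] There is a finite disjoint union $\Sigma\subset\overline H$ of closed connected smooth hypersurfaces, containing $\partial H$, such that all coefficients are smooth up to the boundary in each component of $H\setminus\Sigma$. We call these components \emph{pieces} and such functions \emph{piecewise smooth}. The function $c$ is uniformly positive, and $\sigma_i,\sigma_e$ are symmetric and uniformly positive definite.
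\item[(H2)] Each piece is either \emph{excitable}, meaning that $a_3>0$ on its closure, or \emph{inexcitable}, meaning that $a_1=a_2=a_3=\beta=0$ in it. Each component of $\Sigma$ borders an excitable piece. If $\omega$ is the possibly empty union of the inexcitable pieces, then $E=H\setminus\overline\omega$ is connected.
\item[(H3)] For almost every $x\in E$, the matrix $\sigma_i(x)$ is not a scalar multiple of $\sigma_e(x)$.
\end{itemize}
Thus $\overline\omega\subset H$, the set $E$ is a smooth domain, and $\Sigma\subset\overline E$. Condition (H3) expresses the unequal anisotropy ratios of real myocardium \cite{CPS,SRW}.

Fix $T>0$ and a nonempty open set $\Gamma\subset\partial\om$. Let $\Lg$ be the space of functions in $L^2(\Gamma)$ with mean zero, extended by zero to $\partial\om$. A \emph{stimulus} is a finite sum $g=\sum\rho_k(t)g_k(x)$ with $\rho_k\in C_c^\infty(0,T)$ and $g_k\in\Lg$. We normalize $u$ by $\int_\Gamma u=0$ and measure
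\[
\mathcal N(g)=u|_{\Gamma\times(0,T)}.
\]
A tilde marks the objects that belong to a second heart. Given a change of variables $\Phi$, a hat denotes their pull-backs:
\begin{equation}\label{hat}
\hat\sigma_{i,e}=|\det D\Phi|\,D\Phi^{-1}(\tilde\sigma_{i,e}\circ\Phi)D\Phi^{-T},\qquad
\hat c=|\det D\Phi|\,\tilde c\circ\Phi,\qquad\hat\gamma=\tilde\gamma\circ\Phi .
\end{equation}
The functions $\hat a_k$ and $\hat\beta$ are defined like $\hat c$.

\begin{theorem}\label{main}
Consider two admissible hearts. Assume that, for some $\epsilon_0>0$, we have $\mathcal N(g)=\tilde{\mathcal N}(g)$ for all stimuli with $\|g\|_{L^2(\Gamma\times(0,T))}<\epsilon_0$. Then there is a bi-Lipschitz map $\Phi$ from the closure of $E$ onto the closure of $\tilde E$ such that $\Phi(x)=x$ on $\partial H$ and, almost everywhere in $E$,
\begin{equation}\label{concl}
\hat\sigma_i=\sigma_i,\quad\hat\sigma_e=\sigma_e,\quad\hat c=c,\quad\hat a_k=a_k\ \ (k=1,2,3),\quad\hat\beta=\beta,\quad\beta\hat\gamma=\beta\gamma .
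\end{equation}
The map $\Phi$ is smooth on an open subset of $E$ of full measure.
\end{theorem}

If $\omega=\tilde\omega=\emptyset$, the converse follows by changing variables in the weak form of \eqref{model}. In that case the theorem describes exactly which hearts have the same data.

\section{The direct problem}

Outside $H$ we extend $\sigma_i$ by $0$ and $\sigma_e$ by $\sigma_0$, and we put $\sigma=\sigma_i+\sigma_e$. Let $V=H^1(H)$, $Q=H\times(0,T)$ and $Q_E=E\times(0,T)$. We abbreviate $L^p(0,T;X)$ to $L^pX$, and we identify functions with elements of $V^*$ by integration.

For $g\in\Lg$ and $v\in V$, let $h_g,u_v\in H^1(\om)$ have mean zero on $\Gamma$ and solve
\[
\int_\om\sigma\nabla h_g\cdot\nabla\psi=\int_\Gamma g\psi,\qquad
\int_\om\sigma\nabla u_v\cdot\nabla\psi=-\int_H\sigma_i\nabla v\cdot\nabla\psi\qquad\forall\psi\in H^1(\om).
\]
Define
\[
\langle Av,\phi\rangle=\int_H\sigma_i\nabla(v+u_v)\cdot\nabla\phi,\qquad
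\langle Bg,\phi\rangle=-\int_H\sigma_i\nabla h_g\cdot\nabla\phi,
\]
and $Mv(t)=\int_0^t\beta e^{-\gamma(t-t')}v(t')\,dt'$. The operator $A:V\to V^*$ is symmetric. The number $\langle Av,v\rangle$ is the minimum over $u\in H^1(\om)$ of
\[
\int_H\sigma_i\nabla(v+u)\cdot\nabla(v+u)+\int_\om\sigma_e\nabla u\cdot\nabla u,
\]
so it is comparable to $\|\nabla v\|_{L^2}^2$. In \eqref{model} we have $u=h_g+u_v$, and $v$ solves
\begin{equation}\label{abs}
c\,v'+Av+f(v)+Mv=J,\qquad v(0)=0,
\end{equation}
with $J=Bg$. The measurement is given by
\begin{equation}\label{out}
\int_\Gamma g'u=\int_\Gamma g'h_g+\langle Bg',v\rangle,\qquad g'\in\Lg .
\end{equation}

\begin{theorem}\label{exist}
For $J\in L^2V^*$, problem \eqref{abs} has a unique solution $v[J]$ in $L^2V\cap L^\infty L^2\cap L^4(Q_E)$, and
\begin{equation}\label{lip}
\|v[J_1]-v[J_2]\|_{L^2V\cap L^\infty L^2}\le C\|J_1-J_2\|_{L^2V^*}.
\end{equation}
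Moreover, $J\mapsto v[J]$ is real analytic from $\mathcal Y=\{J\in H^1(0,T;V^*):J(0)=0\}$ to $H^1(0,T;V)$.
\end{theorem}

\begin{proof}
By (H2),
\begin{equation}\label{mono}
f'(v)\ge2a_3v^2-C,\qquad\text{hence}\qquad(f(y+z)-f(z))\,y\ge\tfrac16a_3y^4-Cy^2 .
\end{equation}
Existence follows by the Galerkin method for monotone operators (\cite{Lions}; see also \cite{BFGZ}). Uniqueness and \eqref{lip} follow from \eqref{mono} and Gronwall's lemma.

Let $\mathcal X=\{v\in H^1(0,T;V):v(0)=0,\ cv'\in\mathcal Y\}$. Since $V\subset L^6$, the left side of \eqref{abs} is a continuous polynomial map $\mathcal X\to\mathcal Y$. It is bijective: for $J\in\mathcal Y$, apply \eqref{lip} to the time translates of $J$, extended by zero to $t<0$. Its derivative at $v$ is the isomorphism $\phi\mapsto c\phi'+A\phi$ plus the map $\phi\mapsto f'(v)\phi+M\phi$. The latter is compact, because $\mathcal X$ embeds compactly in $H^1(0,T;L^4)$ and $f'(v)\in H^1(0,T;L^2)$. The derivative is injective by \eqref{mono}, hence invertible. The analytic inverse function theorem concludes the proof.
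\end{proof}

\subsection{The sources produced by a surface current}

We use two classical facts about $\dv\sigma\nabla$. First, solutions with piecewise smooth data are smooth up to $\Sigma$ from each side, with local estimates \cite{McL}. Second, a solution of the homogeneous equation in a connected open set vanishes if it vanishes on an open subset, or if its Cauchy data vanish on an open part of $\partial\om$. This unique continuation property holds where $\sigma$ is smooth \cite{Hor}, and it passes across $\Sigma$ because the Cauchy data are continuous there.

Integration by parts in each piece gives
\begin{equation}\label{Bsplit}
Bg=b_g+q_g\delta_\Sigma,\qquad b_g=\dv(\sigma_i\nabla h_g)\ \text{ in }H\setminus\Sigma .
\end{equation}
Here $\delta_\Sigma$ is surface measure, $b_g$ is piecewise smooth and $q_g\in C^\infty(\Sigma)$. On $\partial H$ we have $q_g=-\sigma_i\nabla h_g\cdot\nu$, with the trace taken from $H$ and $\nu$ pointing outward.

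\begin{lemma}\label{runge}
{\rm(i)} The traces of the functions $h_g$ are dense in $H^{1/2}(\partial H)/\R$.

{\rm(ii)} Let $x\ne y$ be points of $H\setminus\Sigma$ at which $\sigma_i$ is not a multiple of $\sigma_e$. Then $g\mapsto(b_g(x),\nabla b_g(x),b_g(y))$ maps $\Lg$ onto $\R^{N+2}$.
\end{lemma}

\begin{proof}
Let $F$ be a distribution that annihilates the constants and all $h_g$, and that either belongs to $H^{-1/2}(\partial H)$ or is supported in $\{x,y\}$. Solve $\dv\sigma\nabla W=F$ with homogeneous Neumann condition on $\partial\om$. By Green's formula $W$ is constant on $\Gamma$, and we take the constant to be zero.

In the first case, unique continuation gives $W=0$ outside $H$. Then $W=0$ in $H$ by uniqueness for the Dirichlet problem, so $F=0$. This proves (i).

If (ii) fails, we may take $F=\dv\sigma_i\nabla F_0$ with $F_0=t_1\delta_x+\xi_0\cdot\nabla\delta_x+t_2\delta_y\neq0$. By unique continuation, $W$ is supported in $\{x,y\}$. Compare the terms of highest order in $\dv\sigma\nabla W=\dv\sigma_i\nabla F_0$ at a point of the support of $F_0$. We find that the polynomial $\sigma\xi\cdot\xi$ divides $(\sigma_i\xi\cdot\xi)\,l(\xi)$, where $l\ne0$ has degree at most one. A positive definite quadratic form is irreducible over $\R$. Hence $\sigma_i$ is a multiple of $\sigma$ at that point, a contradiction.
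\end{proof}

\subsection{Main estimates}

Let $d$ be the distance to $\Sigma$, and let $\chi(d)$ be a cutoff that equals $1$ near $\Sigma$ and is supported in a thin collar. Functions on $\Sigma$ are extended to the collar as constants along the normals. The signs $\pm$ label the sides of $\Sigma$ that lie in $H$; on $\partial H$ there is only one. On each side of $\Sigma$ put
\[
\theta=\frac{\sigma_i\nu\cdot\nu}{\sigma\nu\cdot\nu},\qquad\kappa=\theta\,\sigma_e\nu\cdot\nu,\qquad\mu=\Big(\frac c\kappa\Big)^{1/2},\qquad\text{and let}\quad\Theta=\sum_\pm\kappa_\pm\mu_\pm .
\]
We write $R(s)=(sc+A)^{-1}$ and use the principal square root. The next lemma is proved in the Appendix.

\begin{lemma}\label{layer}
Let $\varphi$ be piecewise smooth and $q\in C^\infty(\Sigma)$. Define $k_\pm\in C^\infty(\Sigma)$ by $\sum_\pm\kappa_\pm\mu_\pm k_\pm=q$ and, on $\Sigma\setminus\partial H$, by $\varphi_++k_+=\varphi_-+k_-$. Then, for $s\in i\R$ with $|s|\ge1$,
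\[
R(s)\big(s\,c\varphi+\sqrt s\,q\delta_\Sigma\big)=\varphi+k_\pm\chi(d)e^{-\sqrt s\,\mu_\pm d}+e_s,\qquad\|e_s\|_V\le C|s|^{-1/4}.
\]
\end{lemma}

The left side has norm $O(|s|^{1/4})$ in $V$, and $k_\pm=q/\Theta$ when $\varphi=0$. We shall also use the following consequence of the trace theorem on the level sets of $d$: in each piece $D$, and for fixed $\delta>0$,
\begin{equation}\label{trace}
\sqrt n\int_De^{-\delta\sqrt n\,d}|\psi|\le C\|\psi\|_{W^{1,1}(D)},\qquad n\ge1 .
\end{equation}

\begin{lemma}\label{compact}
Let $z_n\in C^1([0,T];V)$ be such that $|z_n|^3$ is bounded in $L^\infty V^*$, and let $J_n$ be bounded in $L^2V^*$. Let $y_n$, in the class of Theorem \ref{exist}, satisfy
\[
c\,y_n'+Ay_n+f(y_n+z_n)+M(y_n+z_n)=J_n,\qquad y_n(0)=0 .
\]
Then $y_n$ is bounded in $L^2V\cap L^\infty L^2\cap L^4(Q_E)$, and it is precompact in $L^2(Q)$ and in $L^3(Q_E)$.
\end{lemma}

\begin{proof}
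The sequence $J_n-f(z_n)-Mz_n$ is bounded in $L^2V^*$. Testing with $y_n$ and using \eqref{mono} gives the bounds. Since $f=0$ in $\omega$ and $L^{4/3}\subset V^*$, the sequence $cy_n'$ is bounded in $L^{4/3}V^*$. The Aubin--Lions lemma gives compactness in $L^2(Q)$, and interpolation gives it in $L^3(Q_E)$.
\end{proof}

\section{Proof of the main result}

\subsection{Matched currents}

Let $\mathcal I$ and $\mathcal O$ be linear subspaces of $V^*\times V^*$. An \emph{input in} $\mathcal I$ is a finite sum $(J,\tilde J)=\sum\rho_k(t)(J_k,\tilde J_k)$ with $\rho_k\in C_c^\infty(0,T)$ and $(J_k,\tilde J_k)\in\mathcal I$. We say that $(\mathcal I,\mathcal O)$ is \emph{matched} if
\begin{equation}\label{match}
\langle K,v[J](t)\rangle=\langle\tilde K,\tilde v[\tilde J](t)\rangle,\qquad0<t<T,
\end{equation}
for every input in $\mathcal I$ and every $(K,\tilde K)\in\mathcal O$. A space $\G$ is matched if $(\G,\G)$ is.

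\begin{lemma}\label{start}
We have $h_g=\tilde h_g$ in $\om\setminus H$, and the space $\{(Bg,\tilde Bg):g\in\Lg\}$ is matched.
\end{lemma}

\begin{proof}
By Theorem \ref{exist}, the map $\lambda\mapsto\mathcal N(\lambda g)$ is analytic on $\R$. Hence the data agree for all stimuli.

Apply the stimulus $\rho_n(t)g(x)$, where $\rho_n=\rho(t)\cos nt$. By Lemma \ref{compact} with $z_n=0$, the solutions $v_n$ are bounded in $L^2V$ and precompact in $L^2(Q)$. Therefore $\int\rho_n\langle K,v_n\rangle\,dt\to0$ for $K\in L^2(H)$, and by density for $K\in V^*$. Multiplying \eqref{out} by $\rho_n$, integrating in time and letting $n\to\infty$, we get $h_g=\tilde h_g$ on $\Gamma$. Unique continuation gives the first claim, and \eqref{out} then gives the second.
\end{proof}

By Zorn's lemma we fix a \emph{maximal} matched space $\G$ containing the pairs $(Bg,\tilde Bg)$. It is closed, by \eqref{lip}. For large real $s$ put
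\[
m_s=sc+a_1+\frac{\beta}{s+\gamma},\qquad\mathcal R_s=(A+m_s)^{-1}.
\]

\begin{lemma}\label{transfer}
There is $s_0$ such that
\begin{equation}\label{res}
\langle K,\mathcal R_sJ\rangle=\langle\tilde K,\tilde{\mathcal R}_s\tilde J\rangle\qquad\text{for all }s\ge s_0\text{ and }(J,\tilde J),(K,\tilde K)\in\G .
\end{equation}
If $(c\varphi,\tilde c\tilde\varphi)\in\G$ with $\varphi,\tilde\varphi\in L^2(H)$, then
\begin{equation}\label{iso}
\int_Hc\varphi^2=\int_H\tilde c\tilde\varphi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{match} at the zero input gives the same identity for the linear systems
\[
cv'+Av+a_1v+r=\rho(t)J,\qquad r'=\beta v-\gamma r .
\]
By density we may take $\rho\equiv1$. The system is associated with a bounded quasi-coercive form on $V\times L^2$, so it generates an analytic semigroup. Thus $v$ is analytic in $t>0$ with values in $V$, and it grows at most exponentially. The identity therefore holds for all $t>0$, and its Laplace transform is \eqref{res}. Finally, $s\langle c\varphi,\mathcal R_s(c\varphi)\rangle\to\int c\varphi^2$ as $s\to\infty$.
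\end{proof}

\subsection{Products of matched currents}

By (H2), the smooth function $\alpha=\Theta^{-3}\sum_\pm a_{3,\pm}/\mu_\pm$ is positive on $\Sigma$. The following proposition is the main step.

\begin{proposition}\label{cube}
Let $b,\tilde b,\varphi,\tilde\varphi$ be piecewise smooth and let $q,\tilde q$ be smooth.
\begin{itemize}
\item[\rm(a)] If $(J_0,\tilde J_0)=(b+q\delta_\Sigma,\ \tilde b+\tilde q\delta_{\tilde\Sigma})\in\G$, then $(G,\tilde G):=(\alpha q^3\delta_\Sigma,\ \tilde\alpha\tilde q^3\delta_{\tilde\Sigma})\in\G$.
\item[\rm(b)] If $(J_0,\tilde J_0)=(c\varphi,\tilde c\tilde\varphi)\in\G$, then $(G,\tilde G):=(a_3\varphi^3,\tilde a_3\tilde\varphi^3)\in\G$.
\end{itemize}
\end{proposition}

\begin{proof}
By maximality it suffices to show that $\G'=\G+\R(G,\tilde G)$ is matched. Each construction below is made for both hearts with the same scalar functions of time. We write it for the first heart, and we pass to subsequences without mention.

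\medskip\noindent{\bf i. Oscillating solutions.}
Let $\rho\in C_c^\infty(0,T)$. Let $\zeta=\sum_{k\ne0}\zeta_ke^{ik\vartheta}$ and $\zeta^*=\sum_{k\neq0}\zeta_k^*e^{ik\vartheta}$ be real trigonometric polynomials, and denote the mean in $\vartheta$ by $\av$. Put $\Upsilon_n(s)=n^{1/6}\sqrt s$ in case (a) and $\Upsilon_n(s)=s$ in case (b). Define the real functions
\[
j_n=\rho\sum_k\zeta_ke^{iknt}\Upsilon_n(ikn),\qquad z_n=\rho\sum_k\zeta_ke^{iknt}\Upsilon_n(ikn)R(ikn)J_0 .
\]
Define $j_n^*,z_n^*$ in the same way, with $\zeta_k^*$ in place of $\zeta_k$ and with $-ikn$ as the argument of $\Upsilon_n$ and $R$. Then
\[
c\,\partial_tz_n+Az_n=j_nJ_0+F_n,\qquad-c\,\partial_tz_n^*+Az_n^*=j_n^*J_0+F_n^*,
\]
where $F_n,F_n^*$ are the terms containing $\rho'$. Since $R(\pm ikn)J_0$ is bounded in $V$ and $\Upsilon_n$ grows polynomially, integration by parts in time gives
\begin{equation}\label{osc}
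\langle K,z_n\rangle\to0,\qquad\langle K,z_n^*\rangle\to0\qquad\text{in }\mathcal D'(0,T),\text{ for all }K\in V^*.
\end{equation}

By Lemma \ref{layer}, $z_n=Z_n+e_n$ and $z_n^*=Z_n^*+e_n^*$, where $e_n,e_n^*\to0$ in $L^\infty V$ and the main terms are as follows. In case (a),
\[
Z_n=n^{1/6}\rho\,\chi\,\frac q\Theta\,P(nt,\sqrt n\,\mu_\pm d),\qquad P(\vartheta,\varrho)=\sum_k\zeta_ke^{ik\vartheta-\sqrt{ik}\,\varrho}.
\]
The same formula gives $Z_n^*$, with $P^*=\sum\zeta_k^*e^{ik\vartheta-\sqrt{-ik}\,\varrho}$. The contribution of $b$ is part of $e_n$, since its norm in $V$ is $O(n^{1/6-1/2+1/4})$. In case (b), $Z_n$ and $Z_n^*$ are uniformly bounded. They differ from $\rho\zeta(nt)\varphi$ and $\rho\zeta^*(nt)\varphi$ by functions that tend to zero in every $L^p(Q)$, $p<\infty$.

In both cases $Z_n,Z_n^*$ are bounded in $L^\infty L^3$. Moreover $z_n,z_n^*\wto0$ in $L^3(Q)$ and $F_n,F_n^*\wto0$ in $L^2(Q)$. By H\"older's inequality and the inclusion $V\subset L^6$,
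\begin{equation}\label{repl}
\begin{gathered}
z_n^*z_n-Z_n^*Z_n\to0\ \text{ in }L^\infty L^2,\\
z_n^3-Z_n^3\to0,\qquad z_n^*z_n^2-Z_n^*Z_n^2\to0\ \text{ in }L^\infty L^{6/5}\subset L^\infty V^*.
\end{gathered}
\end{equation}
By \eqref{trace}, $|z_n|^3$ and $|Z_n^*|Z_n^2$ are bounded in $L^\infty V^*$. Testing against smooth functions, we obtain
\begin{equation}\label{weak}
\begin{gathered}
z_n^2\wto S\ \text{ in }L^{3/2}(Q),\\
a_3z_n^3\wto I\rho^3G,\qquad a_3Z_n^*Z_n^2\wto I^*\rho^3G\ \text{ in }L^2V^*,
\end{gathered}
\end{equation}
where
\[
\begin{array}{llll}
\text{(a)}&S=0,&I=\av\int_0^\infty P^3\,d\varrho,&I^*=\av\int_0^\infty P^*P^2\,d\varrho;\\[3pt]
\text{(b)}&S=\av(\zeta^2)\rho^2\varphi^2,&I=\av(\zeta^3),&I^*=\av(\zeta^*\zeta^2).
\end{array}
\]
The numbers $I$ and $I^*$ are the same for the two hearts.

\medskip\noindent{\bf ii. Averaging.}
For $J\in L^2V^*$ put $y_n=v[J+j_nJ_0]-z_n$. Lemma \ref{compact} applies with $J_n=J-F_n$. Hence $y_n\to y$ weakly in $L^2V$, and strongly in $L^2(Q)$ and $L^3(Q_E)$. We have
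\begin{equation}\label{taylor}
f(y_n+z_n)=f(y_n)+f'(y_n)z_n+(3a_3y_n+a_2)z_n^2+a_3z_n^3 .
\end{equation}
The two middle terms are products of a strongly and a weakly convergent sequence in dual spaces. Passing to the limit with \eqref{weak}, we find
\[
y=v\big[J-I\rho^3G-(3a_3y+a_2)S\big].
\]
By \eqref{lip}, if $\|S\|_\infty$ is small, then
\begin{equation}\label{near}
\|y-v[J-I\rho^3G]\|_{L^2V}\le C\|S\|_\infty\big(1+\|J-I\rho^3G\|_{L^2V^*}\big).
\end{equation}

\medskip\noindent{\bf iii. The pair $(\G',\G)$ is matched.}
Let $(J,\tilde J)$ be an input in $\G$ and let $(K,\tilde K)\in\G$. Apply \eqref{match} to the input $(J,\tilde J)+j_n(J_0,\tilde J_0)$. By \eqref{osc}, the limit is $\langle K,y\rangle=\langle\tilde K,\tilde y\rangle$.

In case (a) take $\zeta=\cos\vartheta+\cos(2\vartheta+\vartheta_0)$. Then
\[
I=\frac34\operatorname{Re}\frac{e^{i\vartheta_0}}{2\sqrt{-i}+\sqrt{2i}},
\]
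which is nonzero for a suitable $\vartheta_0$. In case (b) we can have $I=1$ with $\av(\zeta^2)$ arbitrarily small. To see this, approximate by trigonometric polynomials the periodic extension of $\epsilon^{-1/3}\zeta_0(\vartheta/\epsilon)$, where $\zeta_0\in C_c^\infty(\R)$, $\int\zeta_0=0$ and $\int\zeta_0^3=2\pi$.

In both cases \eqref{near} gives \eqref{match} for the input $(J,\tilde J)-I\rho^3(G,\tilde G)$. The functions $\rho^3$ are dense in $L^2(0,T)$, so the claim follows from \eqref{lip}.

\medskip\noindent{\bf iv. The pair $(\G',\G')$ is matched.}
In case (a) take $\zeta=\cos\vartheta$ and $\zeta^*=\cos(2\vartheta+\vartheta_0)$. Then
\[
I^*=\frac14\operatorname{Re}\frac{e^{i\vartheta_0}}{2\sqrt{-i}+\sqrt{-2i}},
\]
and we choose $\vartheta_0$ so that $I^*\ne0$. In case (b) take $\zeta=\epsilon\cos\vartheta$ and $\zeta^*=\epsilon^{-2}\cos2\vartheta$, so that $I^*=1/4$. In both cases $I=0$.

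Let $(J,\tilde J)$ be an input in $\G'$. Let $y_n\to y$ be as in step ii, and let $y_n^0\to y^0$ be the corresponding sequence for the zero input. Put
\[
\eta_n=y_n-y_n^0=v[J+j_nJ_0]-v[j_nJ_0],\qquad\eta=y-y^0 .
\]
Test the equation for $\eta_n$ with $z_n^*$. The terms $\int\langle J,z_n^*\rangle\,dt$, $\int_Qz_n^*M\eta_n$ and $\int_QF_n^*\eta_n$ tend to zero, by \eqref{osc} and the strong convergence of $\eta_n$. Using \eqref{taylor} and \eqref{repl} we get
\begin{equation}\label{test}
\begin{split}
\int_0^Tj_n^*\langle J_0,\eta_n\rangle\,dt=-\int_Q\Big\{&Z_n^*\big(f(y_n)-f(y_n^0)\big)+Z_n^*Z_n\big(f'(y_n)-f'(y_n^0)\big)\\
&+3a_3Z_n^*Z_n^2\eta_n\Big\}+o(1).
\end{split}
\end{equation}
We claim that the right side tends to $-3I^*\int\rho^3\langle G,\eta\rangle\,dt$.

In case (b), $Z_n^*$ and $Z_n^*Z_n$ tend to zero weakly$^*$ in $L^\infty(Q)$, while $f(y_n)$ and $f'(y_n)$ converge in $L^1(Q)$. The same holds for $y_n^0$. The claim then follows from \eqref{weak} and the convergence of $\eta_n$ in $L^2(Q)$.

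In case (a), the functions $f(y_n),f'(y_n),f(y_n^0),f'(y_n^0)$ are bounded in $L^1W^{1,1}(D)$ for each excitable piece $D$, because $\|\nabla(y^3)\|_{L^1}\le3\|y\|_{L^4}^2\|\nabla y\|_{L^2}$. Also $|Z_n^*|+|Z_n^*Z_n|\le Cn^{1/3}e^{-\delta\sqrt n\,d}$. By \eqref{trace}, the first two terms in \eqref{test} are $O(n^{-1/6})$. For the third, the Cauchy--Schwarz inequality and \eqref{trace}, applied to $(\eta_n-\eta)^2$, give
\[
\int_Q|Z_n^*|Z_n^2\,|\eta_n-\eta|\le C\int_0^T\|\eta_n-\eta\|_{L^2}^{1/2}\|\eta_n-\eta\|_V^{1/2}\,dt\to0 .
\]
Now \eqref{weak} proves the claim.

By step iii, the left side of \eqref{test} is the same for the two hearts. Hence
\[
\int\rho^3\langle G,\eta\rangle\,dt=\int\rho^3\langle\tilde G,\tilde\eta\rangle\,dt .
\]
By \eqref{near}, $\eta=v[J]$ in case (a), and $\eta\to v[J]$ as $\epsilon\to0$ in case (b). Since $\rho$ is arbitrary, \eqref{match} holds with $(K,\tilde K)=(G,\tilde G)$.
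\end{proof}

By polarization, Proposition \ref{cube} also holds for the products $\alpha qq'q''$ and $a_3\varphi\varphi'\varphi''$ of three different pairs. It can therefore be iterated. We shall use that the function $t$ is, on every bounded interval, a uniform limit of odd polynomials without linear term. For example, take $t-t(1-t^2/R^2)^n$ on $[-R,R]$.

\begin{corollary}\label{split}
For every $g\in\Lg$, the pairs $(q_g\delta_\Sigma,\tilde q_g\delta_{\tilde\Sigma})$ and $(b_g,\tilde b_g)$ belong to $\G$.
\end{corollary}

\begin{proof}
Starting from \eqref{Bsplit} and iterating part (a), we find in $\G$ the pairs with surface densities $\alpha^{-1/2}(\alpha^{1/2}q_g)^{2k+1}$ and $\tilde\alpha^{-1/2}(\tilde\alpha^{1/2}\tilde q_g)^{2k+1}$, for all $k\ge1$. Since $\G$ is closed, the approximation above gives the first pair. Subtracting it from $(Bg,\tilde Bg)$ gives the second.
\end{proof}

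\subsection{The change of variables}

\begin{proposition}\label{map}
There are open sets $E'\subset E\setminus\Sigma$ and $\tilde E'\subset\tilde E\setminus\tilde\Sigma$ of full measure in $E$ and $\tilde E$, a diffeomorphism $\Phi:E'\to\tilde E'$, and a smooth function $w$ on $E'$ with the following properties. The tensors $\sigma_i,\sigma_e$ are nowhere proportional in $E'$. With $\hat b_g=|\det D\Phi|\,\tilde b_g\circ\Phi$, we have
\begin{equation}\label{rel}
w^2\hat c=c,\qquad w^4\hat a_3=a_3,\qquad w\hat b_g=b_g\qquad\text{in }E'.
\end{equation}
The operator $U\varphi=(w\varphi)\circ\Phi^{-1}$ is unitary from $L^2(E,c\,dx)$ to $L^2(\tilde E,\tilde c\,dx)$. After extension by zero, $(c\varphi,\tilde c\,U\varphi)\in\G$ for every $\varphi\in L^2(E)$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the disjoint union of the closures of the excitable pieces. Let $\mathcal S_0\subset\mathcal S$ consist of their boundary points and of the points where $\sigma_i$ is a multiple of $\sigma_e$. It is a compact null set. Put
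\[
p_g=(a_3/c)^{1/2}\,b_g/c,\qquad p=(p_g)_g:\mathcal S\to\R^{\Lg},
\]
with the product topology on the target. Consider the compact symmetric sets
\[
\mathcal K=\pm p(\mathcal S)\cup\pm\tilde p(\tilde{\mathcal S}),\qquad\mathcal K_0=\pm p(\mathcal S_0)\cup\pm\tilde p(\tilde{\mathcal S}_0).
\]
For an odd continuous function $F$ on $\mathcal K$, let $\varphi_F=(c/a_3)^{1/2}F(p)$ in $E$ and $\varphi_F=0$ in $\omega$. Define $\tilde\varphi_F$ likewise. Then
\begin{equation}\label{alg}
(c\varphi_F,\tilde c\tilde\varphi_F)\in\G .
\end{equation}
Indeed, Corollary \ref{split} and the iteration of Proposition \ref{cube}(b) give \eqref{alg} for monomials of odd degree at least three. Approximation gives it for monomials of degree one. The Stone--Weierstrass theorem, followed by taking odd parts, gives it for all $F$.

By Lemma \ref{runge}(ii), on $\mathcal S\setminus\mathcal S_0$ we have $p(x)\neq0$, and $p(x)\ne\pm p(y)$ for $x\ne y$. By the same lemma, near each point of $\mathcal S\setminus\mathcal S_0$ there are $g_0,\dots,g_N$ such that
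\[
\Psi=(b_{g_k}/b_{g_0})_{k=1}^N=(p_{g_k}/p_{g_0})_{k=1}^N
\]
is a smooth coordinate system. Let $\tilde\Psi$ be the map formed with the same $g_k$ in the second heart.

Let $E'=p^{-1}(\mathcal K\setminus\mathcal K_0)$, which is an open subset of $\mathcal S\setminus\mathcal S_0$. If $x$ lies in such a chart and $p(x)\in\mathcal K_0$, then $\Psi(x)\in\Psi(\mathcal S_0)\cup\tilde\Psi(\tilde{\mathcal S}_0)$. This is a null set, because $\Psi$ and $\tilde\Psi$ are locally Lipschitz where their denominators do not vanish. Thus $E'$ has full measure. Define $\tilde E'$ in the same way.

Let $x\in E'$, and suppose that $p(x)\notin\pm\tilde p(\tilde{\mathcal S})$. Then there is an odd continuous $F$ that vanishes on $\pm\tilde p(\tilde{\mathcal S})$ and has $F(p(x))=1$. This gives $\tilde\varphi_F=0$ and $\varphi_F\ne0$, contradicting \eqref{alg} and \eqref{iso}. By symmetry,
\[
\mathcal K\setminus\mathcal K_0=\pm p(E')=\pm\tilde p(\tilde E').
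\]
The map $(x,\varepsilon)\mapsto\varepsilon p(x)$ is a proper continuous bijection from $E'\times\{\pm1\}$ onto this set, hence a homeomorphism. The same is true for the second heart. We obtain a homeomorphism $\Phi:E'\to\tilde E'$ and a locally constant sign $\varepsilon(x)$ such that $\tilde p\circ\Phi=\varepsilon p$. The identities $\tilde\Psi\circ\Phi=\Psi$, with charts chosen in either heart, show that $\Phi$ and $\Phi^{-1}$ are smooth. Set
\[
w=\varepsilon\,(a_3/c)^{1/2}\,\big((\tilde c/\tilde a_3)\circ\Phi\big)^{1/2}.
\]

Every $\varphi\in C_c(E')$ equals $\varphi_F$ for a suitable $F$ with compact support in $\mathcal K\setminus\mathcal K_0$, and then $\tilde\varphi_F=U\varphi$. Now \eqref{iso} gives $w^2\hat c=c$, so $U$ is unitary. The other relations in \eqref{rel} follow from the definitions of $w$ and $p$. The last assertion follows because $\G$ is closed.
\end{proof}

\subsection{Identification of the coefficients}

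For $\varphi\in H^1(E)$ and $s>0$ define
\[
\mathcal D_s(\varphi)=\min\Big\{\langle A\psi,\psi\rangle+s\int_\omega c\psi^2:\ \psi\in V,\ \psi|_E=\varphi\Big\},
\]
and for large $s$ let
\[
\mathcal E_s(\varphi)=\mathcal D_s(\varphi)+\int_Em_s\varphi^2 .
\]
Put $\mathcal E_s=+\infty$ on $L^2(E)\setminus H^1(E)$. The form $\mathcal E_s$ is comparable to $\|\cdot\|^2_{H^1(E)}$. Since $m_s=sc$ in $\omega$, for $J\in L^2(E)$ we have
\[
\langle J,\mathcal R_sJ\rangle=\max_\varphi\Big\{2\int_EJ\varphi-\mathcal E_s(\varphi)\Big\}.
\]
By convex duality, \eqref{res} and Proposition \ref{map},
\begin{equation}\label{energy}
\tilde{\mathcal E}_s(U\varphi)=\mathcal E_s(\varphi)\qquad\text{for all }\varphi\in L^2(E)\text{ and all large }s .
\end{equation}
In particular $U$ is an isomorphism from $H^1(E)$ onto $H^1(\tilde E)$.

\begin{lemma}\label{symbol}
Let $W\subset\subset E'$ be a ball, and put $\hat m_s=|\det D\Phi|\,\tilde m_s\circ\Phi$. Then $w^2\hat m_s=m_s$ in $W$ for large $s$. Moreover, one of the following holds throughout $W$:
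\begin{equation}\label{alt}
w^2(\hat\sigma_i,\hat\sigma_e)=(\sigma_i,\sigma_e)\qquad\text{or}\qquad w^2(\hat\sigma_i,\hat\sigma_e)=(\sigma_e,\sigma_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $L_i=-\dv\sigma_i\nabla$, $L_e=-\dv\sigma_e\nabla$ and $L=L_i+L_e$. Let $\mathcal P$ be a properly supported parametrix of $L$ in $W$. We extend the forms to complex functions as Hermitian forms, and we test them on $\varphi_\lambda=\phi(x)e^{i\lambda x\cdot\xi}$, with $\phi\in C_c^\infty(W)$ real and $\xi\neq0$.

Let $\psi$ be the minimizer in $\mathcal D_s(\varphi_\lambda)$. Its Euler--Lagrange equation, tested with $\psi-\varphi_\lambda$, gives
\[
\mathcal D_s(\varphi_\lambda)=\langle L_i(\varphi_\lambda+u_\psi),\overline{\varphi_\lambda}\rangle .
\]
In $W$ we have $Lu_\psi=-L_i\varphi_\lambda$. By interior regularity, $u_\psi+\mathcal PL_i\varphi_\lambda$ is $O(\lambda)$ in every $C^k$ norm near the support of $\phi$. Its contribution is therefore $O(\lambda^{-\infty})$, and
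\[
\mathcal E_s(\varphi_\lambda)=\langle\mathcal T\varphi_\lambda,\overline{\varphi_\lambda}\rangle+O(\lambda^{-\infty}),\qquad\mathcal T=L_i-L_i\mathcal PL_i+m_s .
\]
After the change of variables, the same argument gives this formula for $\tilde{\mathcal E}_s(U\varphi_\lambda)$, with the operator
\[
\mathcal T'=L_i'-L_i'\mathcal P'L_i'+w^2\hat m_s .
\]
Here $\mathcal P'$ is a parametrix of $L_i'+L_e'$, and
\[
L_{i,e}'=w\hat L_{i,e}\,w=-\dv(w^2\hat\sigma_{i,e}\nabla)+\pi_{i,e},\qquad\pi_{i,e}=-w\dv(\hat\sigma_{i,e}\nabla w).
\]
If a classical pseudodifferential operator has order $k$ and principal symbol $t_k$, its form on $\varphi_\lambda$ is $\lambda^k\int t_k(x,\xi)\phi^2\,dx+o(\lambda^k)$. Hence \eqref{energy} implies that $\mathcal T-\mathcal T'$ is smoothing.

Let $\ell_i,\ell_e,\ell_i',\ell_e'$ be the principal symbols of the four differential operators. The terms of order two give
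\[
\frac{\ell_i\ell_e}{\ell_i+\ell_e}=\frac{\ell_i'\ell_e'}{\ell_i'+\ell_e'} .
\]
At a fixed $x$, the polynomials $\ell_i$ and $\ell_e$ are irreducible and not proportional, and neither divides their sum. So each of them is a multiple of one of $\ell_i',\ell_e'$. The identity $1/\ell_i+1/\ell_e=1/\ell_i'+1/\ell_e'$ shows that both factors equal $1$. The two alternatives in \eqref{alt} define disjoint closed subsets of $W$, so one of them holds throughout $W$.

Modulo smoothing operators, $L_i'-L_i'\mathcal P'L_i'=L_e'-L_e'\mathcal P'L_e'$. Exchanging the primed indices if necessary, we may thus assume that $L_{i,e}'=L_{i,e}+\pi_{i,e}$. Modulo smoothing operators we then have $\mathcal P'-\mathcal P=-\mathcal P(\pi_i+\pi_e)\mathcal P'$. Hence $\mathcal T'-\mathcal T$ has order zero, and its principal symbol is
\[
(1-t)^2\pi_i+t^2\pi_e+w^2\hat m_s-m_s,\qquad t=\frac{\ell_i}{\ell_i+\ell_e}.
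\]
This symbol vanishes. At fixed $x$ the variable $t$ fills an interval, and the functions $1,t^2,(1-t)^2$ are linearly independent. Therefore $w^2\hat m_s=m_s$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}

\medskip\noindent{\bf i. $w$ is constant and $\Phi$ is bi-Lipschitz.}
By Lemma \ref{symbol} and \eqref{energy}, we have $\tilde{\mathcal D}_s(U\varphi)=\mathcal D_s(\varphi)$ for large $s$. Both sides are analytic in $s>0$, since the minimizers solve coercive linear problems that depend affinely on $s$. So the equality holds for all $s>0$. Taking $\varphi=1$ gives
\[
\|\nabla(U1)\|^2_{L^2(\tilde E)}\le C\tilde{\mathcal D}_s(U1)=C\mathcal D_s(1)\le Cs\int_\omega c .
\]
Let $s\to0$. Since $\tilde E$ is connected, $U1$ is constant, and hence so is $w$.

Applying $U$ and $U^{-1}$ to the coordinate functions, we see that $\Phi$ and $\Phi^{-1}$ are of class $H^1$. In both cases of \eqref{alt} we have $w^2\hat\sigma=\sigma$. Together with $w^2\hat c=c$, this bounds $D\Phi$ and $D\Phi^{-1}$ on $E'$. As $E$ and $\tilde E$ are smooth domains, $\Phi$ extends to a bi-Lipschitz map between their closures. It maps $\partial E$ onto $\partial\tilde E$.

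\medskip\noindent{\bf ii. $\Phi$ fixes $\partial H$.}
We first show that
\begin{equation}\label{qid}
\int_\Sigma q_g\varphi=\int_{\tilde\Sigma}\tilde q_g\,U\varphi\qquad\text{for all }\varphi\in H^1(E).
\end{equation}
Let $\varphi=\mathcal R_s(c\phi)|_E$ with $\phi\in L^2(E)$. By \eqref{res} and Proposition \ref{map}, $U\varphi=\tilde{\mathcal R}_s(\tilde c\,U\phi)|_{\tilde E}$. So \eqref{qid} holds for this $\varphi$, by \eqref{res} and Corollary \ref{split}. These functions form the domain of the self-adjoint operator associated with $\mathcal E_s$, which is dense in $H^1(E)$. This proves \eqref{qid}.

Let $\Lambda$ be the Dirichlet-to-Neumann map of $\sigma$ in $H$. By Lemmas \ref{start} and \ref{runge}(i), $\Lambda=\tilde\Lambda$. For $F\in C^\infty(\partial H)$, let $h^F$ solve $\dv\sigma\nabla h^F=0$ in $H$ with trace $F$. Define $q^F$ from $h^F$ as in \eqref{Bsplit}. On $\partial H$ the field $X=\sigma_i\nu-\theta\sigma\nu$ is tangential, and
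\[
q^F=-\theta\Lambda F-X\cdot\nabla F .
\]
Thus $\int_\Sigma q^F\varphi$ is continuous with respect to $F\in H^{1/2}(\partial H)/\R$. By Lemma \ref{runge}(i), \eqref{qid} extends to all pairs $q^F,\tilde q^F$.

Suppose that $\Phi(x_0)\ne x_0$ for some $x_0\in\partial H$. Take a small ball $W$ around $x_0$ such that $\overline W$ meets $\Sigma$ only in $\partial H$ and is disjoint from $\Phi(\overline W\cap\overline E)$. Choose real functions $F_n\in C^\infty(\partial H)$, supported in a smaller ball, with $\|F_n\|_{H^{1/2}}=1$ and $\|F_n\|_{L^2}\to0$. Then
\begin{equation}\label{pos}
\liminf_{n\to\infty}\langle\Lambda F_n,F_n\rangle>0 .
\end{equation}
Choose $\varphi_n\wto0$ in $H^1(E)$, supported in $W$, with trace $F_n/\theta$. After a tangential integration by parts, the left side of \eqref{qid} becomes $-\langle\Lambda F_n,F_n\rangle+O(\|F_n\|^2_{L^2})$. The right side tends to zero. Indeed, $\tilde q^{F_n}$ is bounded on the support of $U\varphi_n$ by local regularity, and $U\varphi_n\to0$ in $L^2(\tilde\Sigma)$. This contradicts \eqref{pos}. Hence $\Phi$ is the identity on $\partial H$, and it maps $\partial\omega$ onto $\partial\tilde\omega$.

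\medskip\noindent{\bf iii. $w=1$, and the first alternative in \eqref{alt} holds.}
Take $F_n$ as in step ii, near any point of $\partial H$. Then $h^{F_n}\to0$ in $L^2(H)$. Let $0\le\phi\le1$ be a cutoff that equals $1$ near $\partial H$ and vanishes near $\overline\omega$. The function $(\phi h^{F_n})\circ\Phi^{-1}$, extended by zero to $\tilde\omega$, has trace $F_n$. The Dirichlet principle gives
\[
\langle\tilde\Lambda F_n,F_n\rangle\le w^{-2}\langle\Lambda F_n,F_n\rangle+o(1).
\]
By \eqref{pos}, $w^2\le1$. Exchanging the two hearts gives $w^2=1$, and therefore $\hat\sigma=\sigma$ in $E$.

Extend $\Phi$ by the identity outside $H$. The function $\tilde h_g\circ\Phi-h_g$ solves the equation $\dv\sigma\nabla(\cdot)=0$ in the connected set $\om\setminus\overline\omega$, and it vanishes outside $H$. So it vanishes in $E$ as well. Consequently $\hat b_g=\dv\hat\sigma_i\nabla h_g$ in $E'$. This equals $b_g$ where the first alternative in \eqref{alt} holds, and $-b_g$ where the second holds. By \eqref{rel} and Lemma \ref{runge}(ii), either $w=1$ and the first alternative holds everywhere, or $w=-1$ and the second holds everywhere.

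Suppose that $w=-1$, and let $\varphi\in V$ vanish near $\overline\omega$. By \eqref{rel} and \eqref{qid} we have $\langle Bg,\varphi\rangle=\langle\tilde Bg,U\varphi\rangle$, that is,
\[
-\int_H\sigma_i\nabla h_g\cdot\nabla\varphi=\int_H\sigma_e\nabla h_g\cdot\nabla\varphi .
\]
Hence $\Lambda(h_g|_{\partial H})=0$ for all $g$, which contradicts Lemma \ref{runge}(i). Thus $w=1$, $\hat\sigma_i=\sigma_i$ and $\hat\sigma_e=\sigma_e$.

\medskip\noindent{\bf iv. The membrane coefficients.}
By \eqref{rel}, $\hat c=c$ and $\hat a_3=a_3$. The identity $\hat m_s=m_s$, valid for all large $s$, gives $\hat a_1=a_1$, $\hat\beta=\beta$ and $\beta\hat\gamma=\beta\gamma$.

It remains to consider $a_2$. Suppose that $\hat a_2\neq a_2$ at every point of a ball $W\subset\subset E'$. Take $0\ne\varphi\in C_c^\infty(W)$ and apply the input $\rho(t)(c\varphi,\tilde c\,U\varphi)$. The outputs provided by Proposition \ref{map} give $v=\tilde v\circ\Phi$ in $Q_E$. The outputs $(Bg,\tilde Bg)$ give $u_v=\tilde u_{\tilde v}$ on $\Gamma$. At each time, $u_v-\tilde u_{\tilde v}\circ\Phi$ solves the homogeneous equation in $\om\setminus\overline\omega$ with zero Cauchy data on $\Gamma$, so it vanishes.

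Subtracting the two parabolic equations in $W$ now leaves $(a_2-\hat a_2)v^2=0$. Thus $\langle c\varphi,v[\rho c\varphi]\rangle=0$ for every $\rho$. As in the proof of Lemma \ref{transfer}, this implies $\langle c\varphi,\mathcal R_s(c\varphi)\rangle=0$ for large $s$. That is impossible, because $\mathcal R_s$ is positive definite. Hence $\hat a_2=a_2$, and \eqref{concl} is proved.\qed

\section{Localization of the ischemic region and of the fibres}

Myocardium is usually described as transversely isotropic about a unit vector field $\mathbf a(x)$, the fibre direction \cite{CPS}:
\begin{equation}\label{fib}
\sigma_i=k_i(x)\,(\mathrm{Id}+\lambda_i\,\mathbf a\otimes\mathbf a),\qquad\sigma_e=k_e(x)\,(\mathrm{Id}+\lambda_e\,\mathbf a\otimes\mathbf a)\qquad\text{in }E .
\end{equation}
The constants $1+\lambda_i$ and $1+\lambda_e$ are the anisotropy ratios. The positive factors $k_i$ and $k_e$ describe changes of conductivity due to ischemia. If $\lambda_i\ne\lambda_e$, then (H3) holds. In this case the presence of two tensors removes the change of variables.

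\begin{corollary}\label{fibres}
In the setting of Theorem \ref{main}, assume that both hearts satisfy \eqref{fib} with the same constants $\lambda_i\ne\lambda_e$, both greater than $-1$. Then $\omega=\tilde\omega$, and almost everywhere in $E$
\[
\tilde{\mathbf a}=\pm\mathbf a,\qquad(\tilde k_i,\tilde k_e,\tilde c,\tilde a_1,\tilde a_2,\tilde a_3,\tilde\beta)=(k_i,k_e,c,a_1,a_2,a_3,\beta),\qquad\beta\tilde\gamma=\beta\gamma .
\]
\end{corollary}

\begin{proof}
The quotient
\[
\frac{\det\sigma_i}{\det\sigma_e}=\Big(\frac{k_i}{k_e}\Big)^N\frac{1+\lambda_i}{1+\lambda_e}
\]
transforms as a scalar under \eqref{hat}. Hence $k_i/k_e=(\tilde k_i/\tilde k_e)\circ\Phi$. We also have
\[
\lambda_e\frac{k_e}{k_i}\,\sigma_i-\lambda_i\sigma_e=(\lambda_e-\lambda_i)\,k_e\,\mathrm{Id}.
\]
So the pull-back of $\tilde k_e\mathrm{Id}$ is $k_e\mathrm{Id}$. This means that $D\Phi$ is almost everywhere a multiple of an orthogonal matrix.

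Extend $\Phi$ by the identity outside $H$. We obtain a locally bi-Lipschitz homeomorphism on the connected open set $\om\setminus\overline\omega$. Its Jacobian has constant sign, which is positive. A $W^{1,N}_{\rm loc}$ homeomorphism with nonnegative Jacobian and conformal differential almost everywhere is holomorphic if $N=2$, and is a M\"obius map if $N=3$ \cite{IM}. Thus $\Phi$ is real analytic. It is the identity on an open set, hence everywhere.

It follows that $E=\tilde E$, and \eqref{concl} gives the equality of the coefficients. At least one of $\lambda_i,\lambda_e$ is nonzero, so the tensors determine $\mathbf a$ up to sign.
\end{proof}

\begin{remark}
The set $\omega$ may have any finite number of components, of any size, and no condition is imposed on the jump of the conductivities across $\partial\omega$. We make no claim about the coefficients inside $\omega$, where the equation is linear. The proof uses infinitely many stimuli and analytic continuation in their amplitude, and it gives no stability estimate. It also relies on the cubic form of $f$, so it does not cover ionic models of Hodgkin--Huxley type.
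\end{remark}

\section{Appendix: the boundary layer}

We prove Lemma \ref{layer}. Let $\tau=|s|$, $Y=k_\pm\chi(d)e^{-\sqrt s\,\mu_\pm d}$ and $Z=\varphi+Y$. By the choice of $k_\pm$, we have $Z\in V$. The form of $sc+A$ is coercive in modulus, uniformly in $s$, for the norm
\[
\|\psi\|_\tau^2=\tau\|\psi\|_{L^2}^2+\|\psi\|_V^2 .
\]
It is therefore enough to prove that
\begin{equation}\label{resid}
s\int_HcY\psi+\langle AZ,\psi\rangle-\sqrt s\int_\Sigma q\psi=O(\tau^{-1/4})\|\psi\|_\tau\qquad\text{for all }\psi\in V.
\end{equation}

Call a function or vector field a \emph{layer} if it is $O(e^{-\delta\sqrt\tau\,d})$ for some $\delta>0$. Its $L^2$ norm is then $O(\tau^{-1/4})$. The tangential derivatives of $Y$ and the function $d\,\partial_dY$ are layers. Call a family of functionals \emph{tame} if it has the form
\[
\psi\mapsto\int_Hb^0\psi+\int_\Sigma q^0\psi+O(\tau^{-1/4})\|\psi\|_V,
\]
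where $b^0$ is piecewise smooth, $q^0$ is smooth, and both are independent of $s$. Since $\|\psi\|^2_{L^2(\Sigma)}\le C\|\psi\|_{L^2}\|\psi\|_V$, a tame family is $O(\tau^{-1/4})\|\psi\|_\tau$.

The family $\psi\mapsto\int_Hj\cdot\nabla\psi$ is tame in each of three cases:
\begin{itemize}
\item $j$ is piecewise smooth and independent of $s$;
\item $j$ is a layer;
\item $j=X\partial_dY$, where $X$ is piecewise smooth and tangential on $\Sigma$.
\end{itemize}
The first two cases are immediate. In the third, use normal coordinates $(x',\varrho)$, with $\varrho=d$, on one side of $\Sigma$. Replacing $dx$ by $dS\,d\varrho$ and $X$ by its value on $\Sigma$ changes $j$ by a layer. Two integrations by parts then give
\[
\iint\partial_\varrho Y\,X\cdot\nabla'\psi\,dS\,d\varrho=\int_\Sigma\dv'(kX)\,\psi+\iint\dv'(YX)\,\partial_\varrho\psi\,dS\,d\varrho,
\]
where the prime denotes tangential differentiation. Since $\dv'(YX)$ is a layer, the family is tame.

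Put $u^0=\theta_\pm(k_\pm\chi-Y)$ in $H$ and $u^0=0$ outside $H$. This function vanishes on $\Sigma$, so $u^0\in H^1(\om)$. Note that $\kappa=(1-\theta)\,\sigma_i\nu\cdot\nu=\theta\,\sigma_e\nu\cdot\nu$. Hence, modulo fields of the three kinds above,
\begin{equation}\label{flux}
\sigma_i\nabla(Z+u^0)\equiv\kappa\,\partial_dY\,\nabla d,\qquad\sigma_e\nabla u^0\equiv-\kappa\,\partial_dY\,\nabla d .
\end{equation}
Adding these relations, we see that the family
\[
\psi\mapsto\int_\om\sigma\nabla(u_Z-u^0)\cdot\nabla\psi=-\int_H\big(\sigma_i\nabla(Z+u^0)+\sigma_e\nabla u^0\big)\cdot\nabla\psi
\]
is tame. It annihilates constants, and letting $\tau\to\infty$ shows that its $s$-independent part does too. By the energy estimate and transmission regularity, $\nabla(u_Z-u^0)$ is the sum in $H$ of a piecewise smooth field independent of $s$ and a field of $L^2$ norm $O(\tau^{-1/4})$.

The first relation in \eqref{flux} and an integration by parts in $\varrho$ now give
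\begin{align*}
\langle AZ,\psi\rangle&=\sum_\pm\iint\kappa\,\partial_\varrho Y\,\partial_\varrho\psi\,dS\,d\varrho+O(\tau^{-1/4})\|\psi\|_\tau\\
&=\sqrt s\int_\Sigma\Big(\sum_\pm\kappa_\pm\mu_\pm k_\pm\Big)\psi-s\sum_\pm\iint\kappa\mu^2\,Y\psi\,dS\,d\varrho+O(\tau^{-1/4})\|\psi\|_\tau .
\end{align*}
The terms containing derivatives of $\chi$ are exponentially small. The sum in parentheses equals $q$, and $\kappa\mu^2$ is the one-sided value of $c$ on $\Sigma$. Replacing $\kappa\mu^2\,dS\,d\varrho$ by $c\,dx$ causes an error of at most
\[
C\tau\int_Hd\,|Y||\psi|\le C\tau^{1/4}\|\psi\|_{L^2}\le C\tau^{-1/4}\|\psi\|_\tau .
\]
This proves \eqref{resid}.\qed

\end{document}
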